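\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Components of general quiver Grassmannians]
{On the number of components\\ of a general quiver Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

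\begin{document}
\maketitle

\section{Introduction}

When Schubert varieties in general position meet in finitely many points, the
Littlewood--Richardson rule counts these points. When they meet in positive
dimension there is still something to count, because the intersection can be
reducible. For example, let $n\geq 8$ and choose general subspaces
$F,F_1,\dots,F_4$ of $K^n$, with $F$ of dimension $4$ and the $F_i$ of
codimension $2$. Consider the $U\in\Grass(3,n)$ with
$$
\dim (U\cap F)\geq 2,\qquad \dim (U\cap F_i)\geq 2\quad (i=1,\dots,4).
$$
Exactly two $2$-dimensional subspaces $A\subset F$ meet every $F_i$
nontrivially. The conditions say that
$A\subset U\subset B:=\bigcap_i(A+F_i)$ for one of them. So the intersection
consists of two copies of ${\mathbb P}^{n-7}$.

In terms of quivers, we have an arrow $x\to y$, four arrows $y\to z_i$, and the
representation $F\to K^n\to K^n/F_i$. Its dimension vector is $\alpha$, and we
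have described its subrepresentations of dimension $\beta$, where
\begin{equation}\label{eqex}
\alpha=(4,n,2,2,2,2),\qquad \beta=(2,3,1,1,1,1).
\end{equation}

Now let $Q$ be any quiver without oriented cycles, let $\alpha=\beta+\gamma$ be
dimension vectors, and let $K$ be an algebraically closed field of any
characteristic. The quiver Grassmannian $\Gr_\beta(V)$ is the variety of
$\beta$-dimensional subrepresentations of $V$. Derksen, Schofield and Weyman
\cite{DSW} proved that if the Euler form $\langle\beta,\gamma\rangle$ is zero,
then for general $V$ of dimension $\alpha$ the number of points of
$\Gr_\beta(V)$ is
$$
\beta\circ\gamma:=\dim\SI(Q,\gamma)_{\langle\beta,\cdot\rangle},
$$
the dimension of a weight space of semi-invariants.

In this paper we remove the hypothesis $\langle\beta,\gamma\rangle=0$. Let
$N(\beta,\alpha)$ be the number of \emph{irreducible components} of
$\Gr_\beta(V)$ for general $V$. A new weight is needed, since
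$\SI(Q,\gamma)_{\langle\beta,\cdot\rangle}=0$ when
$\langle\beta,\gamma\rangle\neq0$. For representations $S,T$ of dimensions
$\beta,\gamma$, let $d^S_T$ be the standard matrix with kernel $\Hom_Q(S,T)$
and cokernel $\Ext_Q(S,T)$, and let $r$ be its number of rows. Put
$$
\Delta(S,T)=\text{the greatest common divisor of the $r\times r$ minors of }d^S_T,
$$
where the minors are regarded as polynomials in $S$ and $T$. If $\Delta\neq0$,
then it is a semi-invariant in $T$ of some weight $\sigma$, and we set
$M(\beta,\alpha)=\dim\SI(Q,\gamma)_\sigma$. If $\Delta=0$, we set
$M(\beta,\alpha)=0$.

\begin{theorem}\label{theo1}
For all dimension vectors $\beta,\gamma$ and $\alpha=\beta+\gamma$,
$$N(\beta,\alpha)=M(\beta,\alpha).$$
\end{theorem}

For $\langle\beta,\gamma\rangle=0$ the matrix is square, $\Delta$ is its
determinant, $\sigma=\langle\beta,\cdot\rangle$, and we recover the statement
of \cite{DSW}.

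We also identify the components, and give a formula for their number that does
not require computing $\Delta$. Write $\beta\into\alpha$, or
$\alpha\onto\alpha-\beta$, if every representation of dimension $\alpha$ has a
subrepresentation of dimension $\beta$. This relation is computed by
Schofield's recursion \cite{S}.

\begin{theorem}\label{theo2}
Suppose that $\beta\into\alpha$. There is a largest $\delta\into\beta$ with
$\langle\delta,\gamma\rangle=0$, and a largest $\eta$ with $\gamma\onto\eta$
and $\langle\beta,\eta\rangle=0$. For general $V$, the irreducible components
of $\Gr_\beta(V)$ are the sets
$$
\{S\in\Gr_\beta(V)\mid A\subseteq S\subseteq B\},
$$
one for each pair of subrepresentations $A\subseteq B$ of $V$ of dimensions
$\delta$ and $\alpha-\eta$. Their number is
$$
N(\beta,\alpha)=\big(\delta\circ(\gamma-\eta)\big)\,(\beta\circ\eta).
$$
\end{theorem}

In particular $\Gr_\beta(V)$ is irreducible when $\delta=\eta=0$. This case is
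the main step. We show that no divisor of critical points of the universal
quiver Grassmannian can then map onto a divisor, and apply purity of the branch
locus. The general case is reduced to this one and to the theorem of
\cite{DSW}, which we use and do not reprove.

For $\langle\beta,\gamma\rangle>0$, the \emph{cycle class} of $\Gr_\beta(V)$ was
computed by Crawley-Boevey \cite{CB} and expressed through covariants in
\cite{DSW}. Fei \cite{Fei} has recently treated flags of subrepresentations,
obtaining their cycle classes and characteristic numbers. Irreducibility is
known for rigid $V$ (see \cite[Lemma~2]{Fr}). We know of no earlier formula for
the number of components in general. Theorem~\ref{theo2} is analogous to
Khovanskii's theorem \cite{Kh}, which reduces the count of components of a
general complete intersection in a torus to a zero-dimensional count.

In Section~\ref{sec6} we allow oriented cycles as well: for every quiver,
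$N(\beta,\alpha)$ is the dimension of the span of the polynomials
$\Delta(S,\cdot)$. In Section~\ref{sec7} we obtain a basis of
$\SI(Q,\gamma)_\sigma$ indexed by the components, a statement for
representations that are not general, and applications to Schubert varieties
and Kronecker quivers.

\section{Basic Notation}\label{sec2}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. An arrow
$a$ goes from $ta$ to $ha$. The absence of oriented cycles is needed only in
statements involving $M(\beta,\alpha)$ or the symbol $\circ$. Dimension vectors
are ordered componentwise. We abbreviate
$$
R_\beta=\Rep(Q,\beta)=\bigoplus_{a\in Q_1}\Hom(K^{\beta(ta)},K^{\beta(ha)}),
\qquad \GL(\beta)=\prod_{x\in Q_0}\GL(\beta(x)).
$$
For representations $S$ and $T$, the map
\begin{gather*}
d^S_T:\bigoplus_{x\in Q_0}\Hom(S(x),T(x))\longrightarrow
\bigoplus_{a\in Q_1}\Hom(S(ta),T(ha)),\\
\phi\longmapsto\{T(a)\phi(ta)-\phi(ha)S(a)\}
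\end{gather*}
has kernel $\Hom_Q(S,T)$ and cokernel $\Ext_Q(S,T)$. The difference of their
dimensions is the value on $\dim S$ and $\dim T$ of the Euler form
$$
\langle\beta,\gamma\rangle=\sum_{x}\beta(x)\gamma(x)-\sum_a\beta(ta)\gamma(ha).
$$
Inside a linear or bilinear form, a representation stands for its dimension
vector. If $S'$ is a subrepresentation of $S$ and $T'$ is a quotient of $T$,
then $\Ext_Q(S,T)$ maps onto $\Ext_Q(S',T')$. We use this constantly.
Arguments ``by duality'' refer to taking dual spaces, which reverses the arrows
and exchanges subrepresentations with quotients.

A weight $\rho\in\Z^{Q_0}$ defines the character
$\rho(g)=\prod_x\det g(x)^{\rho(x)}$ of $\GL(\gamma)$. The space
$\SI(Q,\gamma)_\rho$ consists of the $f\in K[R_\gamma]$ with
$f(g^{-1}T)=\rho(g)f(T)$. Scalars act trivially on $R_\gamma$, so this space is
zero unless $\sum_x\rho(x)\gamma(x)=0$. If $\langle\beta,\gamma\rangle=0$, then
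$c(S,T)=\det d^S_T$ is a polynomial on $R_\beta\times R_\gamma$ of weight
$\langle\beta,\cdot\rangle$ in $T$.

\begin{theorem}[{\cite[Theorem 1]{DSW}}]\label{theoDSW}
Let $Q$ have no oriented cycles and let $\langle\beta,\gamma\rangle=0$. A
general representation of dimension $\beta+\gamma$ has exactly
$\beta\circ\gamma$ subrepresentations of dimension $\beta$.
\end{theorem}

For arbitrary $\beta,\gamma$, by a maximal minor of $d^S_T$ we mean a minor of
size $r=\sum_a\beta(ta)\gamma(ha)$. The greatest common divisor
$\Delta=\Delta_{\beta,\gamma}\in K[R_\beta\times R_\gamma]$ of the maximal
minors is defined up to a scalar. It is $1$ if $r=0$, and $0$ if there is no
nonzero maximal minor. The minors generate an ideal stable under
$\GL(\beta)\times\GL(\gamma)$. So a nonzero $\Delta$ is a semi-invariant, of
some weight $\tau$ in $S$ and $\sigma$ in $T$. Its zero set is the union of the
divisors contained in the locus $\Ext_Q(S,T)\neq0$. The \emph{rank} $\rk\Delta$
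is its rank as a tensor in $K[R_\beta]\otimes K[R_\gamma]$, that is, the
dimension of the span of the $\Delta(S,\cdot)$.

If $\alpha=\beta_1+\dots+\beta_k$, let $Z(\beta_1,\dots,\beta_k)$ be the variety
of representations $V\in R_\alpha$ together with subrepresentations
$0=V_0\subseteq V_1\subseteq\dots\subseteq V_k=V$ such that
$\dim V_i/V_{i-1}=\beta_i$. Let $q$ be the projection to $R_\alpha$. The fibers
of $q:Z(\beta,\gamma)\to R_\alpha$ are the $\Gr_\beta(V)$. The following facts
are standard (compare \cite{S}).

\begin{proposition}\label{propZ}
Let $Z=Z(\beta_1,\dots,\beta_k)$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $Z$ is smooth and irreducible of dimension
$\dim R_\alpha+\sum_{i<j}\langle\beta_i,\beta_j\rangle$. The maps that forget
some of the $V_i$ are projective.
\item The points of $Z$ whose subquotients lie in a given closed
$\prod\GL(\beta_i)$-stable subset of $\prod R_{\beta_i}$ form a closed subset
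of the same codimension.
\item If $q$ is onto, then a dense open subset of $Z$ meets a general fiber in
a dense subset.
\item For $k=2$, the differential of $q$ at $(V,S)$ has cokernel
$\Ext_Q(S,V/S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
$Z$ is a vector bundle over a product of flag varieties. Over an open set $O$
on which bases adapted to the flags have been chosen, it is
\begin{equation}\label{eqlocal}
O\times R_{\beta_1}\times\dots\times R_{\beta_k}\times
\{\text{blocks above the diagonal}\}.
\end{equation}
This gives (a) and (b). Every component of a fiber has dimension at least
$\dim Z-\dim R_\alpha$, and a proper closed subset meets a general fiber in
smaller dimension. This gives (c). For (d), write subspaces near $S$ as graphs
of maps $\phi$. The linearized equations of $Z$ say that the variation of the
lower left block of $V$ equals $-d^S_{V/S}(\phi)$.
\end{proof}

We call $(V,S)$ \emph{obstructed} if $\Ext_Q(S,V/S)\neq0$. By (a), the
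dimensions of the subrepresentations of a general $V\in R_\alpha$ are exactly
the $\beta\into\alpha$, and they satisfy
$\langle\beta,\alpha-\beta\rangle\geq0$.

\section{The computation of $N(\beta,\alpha)$}\label{sec3}

Call the pair $(\beta,\gamma)$ \emph{strict} if $\beta\into\beta+\gamma$ and
$$
\langle\beta',\gamma\rangle>0\ \text{ whenever }0\neq\beta'\into\beta,\qquad
\langle\beta,\gamma'\rangle>0\ \text{ whenever }\gamma\onto\gamma'\neq0.
$$
The next two propositions are proved in Section~\ref{sec5}, which depends only
on Section~\ref{sec2}.

\begin{proposition}\label{propsmooth}
For general $V\in R_\alpha$, no pair $(V,S)$ is obstructed.
\end{proposition}

\begin{proposition}\label{propkey}
Let $(\beta,\gamma)$ be strict, and let $D\subset Z(\beta,\gamma)$ be an
irreducible divisor consisting of obstructed points. Then $q(D)$ has
codimension at least $2$ in $R_\alpha$.
\end{proposition}

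By Proposition~\ref{propsmooth}, a general $\Gr_\beta(V)$ is empty or smooth of
pure dimension $\langle\beta,\gamma\rangle$. Its irreducible components are
therefore its connected components. We also recover the criterion of
\cite{S,CB}: $\beta\into\alpha$ if and only if $\Ext_Q(S,T)=0$ for general
$(S,T)\in R_\beta\times R_\gamma$, that is, if and only if $\Delta\neq0$.

The relation $\into$, and hence strictness, does not depend on $K$. Indeed $q$
is defined and projective over $\Z$, so its surjectivity passes from
characteristic $0$ to characteristic $p$. The nonvanishing of a minor passes in
the other direction.

\begin{proposition}\label{propconn}
If $(\beta,\gamma)$ is strict, then $\Gr_\beta(V)$ is irreducible for general
$V$, and $q_*\cO_{Z(\beta,\gamma)}=\cO_{R_\alpha}$.
\end{proposition}
\begin{proof}
Let $Z=Z(\beta,\gamma)\to Y\xrightarrow{g}R_\alpha$ be the Stein factorization
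of $q$. The variety $Y$ is normal and irreducible. The map $g$ is finite and
surjective, and its degree is $N(\beta,\alpha)$ because the general fiber of $q$
is smooth. Since $R_\alpha$ is normal, the two assertions are equivalent.

Assume that $K$ has characteristic $0$, and suppose that $g$ is not \'etale. By
purity of the branch locus \cite[X.3.1]{SGA}, $g$ is ramified along some
irreducible divisor $E'\subset Y$. So an irreducible equation $h$ of $E=g(E')$
vanishes to order at least $2$ along $E'$. Some component $D$ of the divisor
$h\circ q=0$ maps onto $E'$, and $h\circ q$ vanishes to order at least $2$
along $D$. Thus $dh\circ dq=0$ on $D$, whereas $dh\neq0$ at a general point of
$E$. By Proposition~\ref{propZ}(d), a general point of $D$ is obstructed, and
hence so is every point. As $q(D)=E$, this contradicts
Proposition~\ref{propkey}. So $g$ is \'etale. Affine space is simply connected
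in characteristic $0$, so $g$ is an isomorphism.

For arbitrary $K$, consider the projective morphism
$q_\Z:Z_\Z\to R_{\alpha,\Z}$ of integral schemes smooth over $\Z$. The ring
$H^0(Z_\Z,\cO)$ is a domain, finite over the polynomial ring $\Z[R_\alpha]$. By
the case $K=\overline{\mathbb Q}$ the two rings have the same fraction field,
so they are equal. By Zariski's connectedness theorem \cite[\S4.3]{EGA}, all
geometric fibers of $q_\Z$ are connected. The general fiber over $K$ is also
smooth, so it is irreducible.
\end{proof}

From now until the end of Section~\ref{sec4} we assume $\beta\into\alpha$. We
extract a strict pair from $(\beta,\gamma)$.

Let $(S,T)\in R_\beta\times R_\gamma$ be general. For $S'\subseteq S$ we have
$\Ext_Q(S',T)=0$, so
$$\langle S',\gamma\rangle=\dim\Hom_Q(S',T).$$
The subrepresentations $S'$ with $\Hom_Q(S',T)=0$ are closed under sums. So one
of them, $A$, contains all the others. Then $\delta=\dim A$ is the largest
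$\delta\into\beta$ with $\langle\delta,\gamma\rangle=0$, and \emph{$A$ is the
only subrepresentation of $S$ of dimension $\delta$}. By duality, $T$ has a
largest quotient $C$ with $\Hom_Q(S,C)=0$. Its dimension is the vector $\eta$ of
Theorem~\ref{theo2}, and \emph{$C$ is the only quotient of $T$ of dimension
$\eta$}. Write
$$
\beta=\delta+\mu,\qquad\gamma=\nu+\eta.
$$

\begin{lemma}\label{lemcore}
The pair $(\mu,\nu)$ is strict, and
\begin{equation}\label{eqorth}
\langle\delta,\mu\rangle=\langle\delta,\nu\rangle=\langle\delta,\eta\rangle=
\langle\mu,\eta\rangle=\langle\nu,\eta\rangle=0.
\end{equation}
For each of the five pairs in (\ref{eqorth}), the polynomial $c$ is nonzero.
\end{lemma}
\begin{proof}
The uniqueness of $A$ and $C$ and Proposition~\ref{propZ}(a) give
$\langle\delta,\mu\rangle=\langle\nu,\eta\rangle=0$. The variety
$\widetilde Z=Z(\delta,\mu,\nu,\eta)$ maps onto $Z(\beta,\gamma)$, hence onto
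$R_\alpha$. Since $\langle\beta+\nu,\eta\rangle=0$, the irreducible variety
$Z(\beta+\nu,\eta)$ has the same dimension as $R_\alpha$. Therefore
$\widetilde Z$ maps onto it. This shows that $\delta\into\beta+\nu$, so
$$\langle\delta,\nu\rangle=\langle\delta,\mu+\nu\rangle\geq0.$$
Also $\langle\delta,\eta\rangle\geq0$, because $\Ext_Q(A,C)=0$. These two
numbers add up to $\langle\delta,\gamma\rangle=0$, so both vanish. Then
$\langle\mu,\eta\rangle=\langle\beta,\eta\rangle-\langle\delta,\eta\rangle=0$,
which completes (\ref{eqorth}). Now $Z(\delta,\mu+\nu,\eta)$ also has the
dimension of $R_\alpha$. So $\widetilde Z$ maps onto it, and $\mu\into\mu+\nu$.

Take a general point $A\subseteq S\subseteq B\subseteq V$ of $\widetilde Z$, and
put
$$T=V/S,\qquad F=S/A,\qquad G=B/S,\qquad C=V/B.$$
Both $(S,T)$ and $(A,F,G,C)$ are general. From $\delta\into\beta$,
$\mu\into\mu+\nu$ and $\nu\into\gamma$ we get
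$$\Ext_Q(A,F)=\Ext_Q(F,G)=\Ext_Q(G,C)=0.$$
Moreover $\Ext_Q(A,C)=0$, $\Hom_Q(A,G)\subseteq\Hom_Q(A,T)=0$ and
$\Hom_Q(F,C)\subseteq\Hom_Q(S,C)=0$. So the five determinants are nonzero.

Suppose that $X\subseteq F$ and $\langle X,\nu\rangle\leq0$. Since
$\Ext_Q(X,G)=0$, we have $\Hom_Q(X,G)=0$. Choose $X'$ minimal such that
$X\subseteq X'\subseteq F$ and $\Hom_Q(X',C)=0$. For a morphism $f:X'\to G$,
the outer terms of the exact sequence
$$
\Hom_Q(X',C)\to\Hom_Q(\ker f,C)\to\Ext_Q(\operatorname{im}f,C)
$$
vanish. As $X\subseteq\ker f$, minimality gives $f=0$. So $X'$ has no nonzero
morphism to $G$ or $C$, and hence none to $T$. The preimage of $X'$ in $S$ then
has no nonzero morphism to $T$, so it equals $A$. Thus $X=0$. This is the first
set of inequalities for strictness. The second follows by duality.
\end{proof}

\begin{proposition}\label{propN}
For general $V$, the map
$$(A,B)\longmapsto X_{A,B}=\{S\in\Gr_\beta(V)\mid A\subseteq S\subseteq B\}$$
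is a bijection from the pairs $A\subseteq B$ of subrepresentations of dimensions
$\delta$ and $\alpha-\eta$ to the components of $\Gr_\beta(V)$. Hence
\begin{equation}\label{eqN}
N(\beta,\alpha)=\big(\delta\circ(\mu+\nu)\big)\,\big((\beta+\nu)\circ\eta\big).
\end{equation}
\end{proposition}
\begin{proof}
The map $Z(\delta,\mu+\nu,\eta)\to R_\alpha$ is surjective and generically
finite. So there are finitely many pairs, and every $B/A$ is general by
Proposition~\ref{propZ}(b),(c). By Lemma~\ref{lemcore} and
Proposition~\ref{propconn}, $X_{A,B}\cong\Gr_\mu(B/A)$ is irreducible of
dimension $\langle\mu,\nu\rangle=\langle\beta,\gamma\rangle$. Thus it is a
component. These sets cover $\Gr_\beta(V)$, because $\delta\into\beta$ and
$\gamma\onto\eta$. By Proposition~\ref{propZ}(b),(c), each component contains a
point $S$ for which $S$ and $V/S$ are general. Such an $S$ determines $A$ and
$B$, so the map is injective.

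Finally we apply Theorem~\ref{theoDSW} twice. There are $(\beta+\nu)\circ\eta$
choices of $B$. Each of them is general, and so contains
$\delta\circ(\mu+\nu)$ choices of $A$.
\end{proof}

\section{The computation of $M(\beta,\alpha)$}\label{sec4}

The lower bound for $M(\beta,\alpha)$ comes from the fact that $\Delta$ detects
components. Whether $\Delta(S,T)$ vanishes depends only on the isomorphism
classes of $S$ and $T$.

\begin{proposition}\label{proppair}
Let $V\in R_\alpha$ be general and let $S,S'\in\Gr_\beta(V)$. Then
$\Delta(S,V/S')\neq0$ if and only if $S$ and $S'$ lie in the same component.
In particular $N(\beta,\alpha)\leq\rk\Delta$.
\end{proposition}
\begin{proof}
We first make a claim. Suppose that $S\in R_\beta$ has exactly one
subrepresentation $A$ of dimension $\delta$, and that $T\in R_\gamma$ satisfies
$\Hom_Q(A,T)\neq0$. Then $\Delta(S,T)=0$.

Indeed, $Z(\delta,\mu)\times R_\gamma$ has the same dimension as
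$R_\beta\times R_\gamma$, and in it the locus $c(A,T)=0$ is locally given by one
equation. Let $H$ be a component of this locus through our point. The point is
isolated in its fiber over $R_\beta\times R_\gamma$, so the image of $H$ is
closed of codimension at most $1$. On $H$ we have $\Ext_Q(A,T)\neq0$, hence
$\Ext_Q(S,T)\neq0$. So the image is a divisor on which $\Delta$ vanishes. This
proves the claim.

Let $S\in X_{A,B}$ and $S'\in X_{A',B'}$ be general points, and suppose that
$\Delta(S,V/S')\neq0$. The claim gives $\Hom_Q(A,V/S')=0$. So
$A\subseteq S'$, and $A=A'$ by uniqueness. By duality $\Hom_Q(S,V/B')=0$, so
$S\subseteq B'$ and $B=B'$. Hence $\Delta(S,V/S')$ vanishes on a dense subset
of the product of two distinct components, and therefore on all of it.

Now fix a component $X$. On $X\times X$ the expression $\Delta(S,V/S')$ is a
section of $L_1\boxtimes L_2$, where $L_1$ and $L_2$ are products of powers of
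determinants of the tautological subbundles and quotient bundles. By
Proposition~\ref{propsmooth} it has no zero on the diagonal, so
$L_1\otimes L_2$ is trivial. For fixed $S'\in X$, the section
$$S\longmapsto\Delta(S,V/S')\,\Delta(S',V/S)$$
of $L_1\otimes L_2$ is nonzero at $S'$. As $X$ is projective and irreducible, it
vanishes nowhere.

If $S_1,\dots,S_N$ are chosen one from each component, the matrix
$\big(\Delta(S_i,V/S_j)\big)$ is diagonal and invertible. So the
$\Delta(S_i,\cdot)$ are linearly independent.
\end{proof}

For the upper bound we need three lemmas. The first is standard.

\begin{lemma}\label{lemres}
If $\gamma_1\into\gamma_1+\gamma_2$ and $\sum_x\rho(x)\gamma_1(x)=0$, then
restriction to direct sums embeds $\SI(Q,\gamma_1+\gamma_2)_\rho$ in
$\SI(Q,\gamma_1)_\rho\otimes\SI(Q,\gamma_2)_\rho$.
\end{lemma}
\begin{proof}
Every representation of dimension $\gamma_1+\gamma_2$ is isomorphic to a block
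upper triangular one. The group element $\operatorname{diag}(t,1)$ multiplies
the upper right block by $t$, and $\rho$ takes the value $1$ on it. So the value
of a semi-invariant of weight $\rho$ does not change when this block is replaced
by $0$.
\end{proof}

Let $\Delta'=\Delta_{\mu,\nu}$, with weights $\tau'$ and $\sigma'$. It need not
be constant (see Example~\ref{exkron}). Put
$$
\rho=\langle\delta,\cdot\rangle,\qquad m=\dim\SI(Q,\nu)_{\rho+\sigma'}.
$$

\begin{lemma}\label{lemM}
We have $M(\beta,\alpha)\leq m\,(\beta\circ\eta)$.
\end{lemma}
\begin{proof}
Let $(A,F,G,C)$ vary in $R_\delta\times R_\mu\times R_\nu\times R_\eta$. The
matrix $d^{A\oplus F}_{G\oplus C}$ is the direct sum of $d^F_G$ and the square
matrices $d^A_G$, $d^A_C$, $d^F_C$. A maximal minor of $d^F_G$ times the three
determinants is, up to sign, a maximal minor of this direct sum. Therefore
$$
\Delta(A\oplus F,G\oplus C)\quad\text{divides}\quad
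\Delta'(F,G)\,c(A,G)\,c(A,C)\,c(F,C).
$$
Fix general $A$ and $F$. By Lemma~\ref{lemcore} the polynomials
\begin{align*}
u&=\Delta'(F,\cdot)\,c(A,\cdot)\in\SI(Q,\nu)_{\rho+\sigma'},\\
v&=c(A,\cdot)\,c(F,\cdot)\in\SI(Q,\eta)_{\langle\beta,\cdot\rangle}
\end{align*}
are nonzero. So there are factorizations $u=u_1u_2$ and $v=v_1v_2$ with
$$\Delta(A\oplus F,G\oplus C)=u_1(G)\,v_1(C).$$
Here $u_1$ and $v_1$ are nonzero semi-invariants of weight $\sigma$. In
particular $\sum_x\sigma(x)\nu(x)=0$. Lemma~\ref{lemres}, followed by
multiplication with $u_2\otimes v_2$, gives injections
$$
\SI(Q,\gamma)_\sigma\to\SI(Q,\nu)_\sigma\otimes\SI(Q,\eta)_\sigma\to
\SI(Q,\nu)_{\rho+\sigma'}\otimes\SI(Q,\eta)_{\langle\beta,\cdot\rangle}.
$$
\end{proof}

The next proof uses the principle that allowing poles along contracted divisors
creates no new functions. For birational maps, this principle was applied to
invariant theory in \cite{BKR}.

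\begin{lemma}\label{lemm}
We have $m=\delta\circ\nu=\delta\circ(\mu+\nu)$.
\end{lemma}
\begin{proof}
A general representation of dimension $\beta$ has one subrepresentation of
dimension $\delta$, so $\delta\circ\mu=1$ by Theorem~\ref{theoDSW}.
Lemma~\ref{lemres} now gives $\delta\circ(\mu+\nu)\leq\delta\circ\nu$.
Multiplication by a nonzero $\Delta'(F,\cdot)$ gives $\delta\circ\nu\leq m$. It
remains to embed $\SI(Q,\nu)_{\rho+\sigma'}$ in $\SI(Q,\mu+\nu)_\rho$.

Multiplying a nonzero element of $\SI(Q,\mu)_\rho$ by a nonzero
$\Delta'(\cdot,G)$, we obtain $0\neq w\in\SI(Q,\mu)_{\rho+\tau'}$. Write
$Z(\mu,\nu)=\GL(\mu+\nu)\times^PR^+$, where $P$ and $R^+$ consist of the block
upper triangular group elements and representations. For
$f\in\SI(Q,\nu)_{\rho+\sigma'}$, $g\in\GL(\mu+\nu)$, and $W\in R^+$ with
diagonal blocks $F$ and $G$, put
$$
\Phi_f(g,W)=\rho(g)^{-1}\,\frac{w(F)f(G)}{\Delta'(F,G)}.
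$$
The fraction has weight $\rho$ in both $F$ and $G$. Hence
$\Phi_f(gp^{-1},pW)=\Phi_f(g,W)$ for $p\in P$. So $\Phi_f$ is a rational
function on $Z(\mu,\nu)$, of weight $\rho$ for $\GL(\mu+\nu)$.

It is regular outside the locus $\Delta'=0$, which is a union of divisors of
obstructed points. By Proposition~\ref{propkey}, the image $E$ of this locus has
codimension at least $2$ in $R_{\mu+\nu}$. By Proposition~\ref{propconn},
$\Phi_f$ is the pullback of a regular function on $R_{\mu+\nu}\setminus E$. Such
a function is a polynomial, and it has weight $\rho$. The map $f\mapsto\Phi_f$
is linear and injective, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo1} and~\ref{theo2}]
If $\beta\into\alpha$ fails, then $\Delta=0$ and both numbers in
Theorem~\ref{theo1} are zero. Otherwise, multiplication by a nonzero
$c(G,\cdot)$ with $G\in R_\nu$ shows that
$\beta\circ\eta\leq(\beta+\nu)\circ\eta$. Combining
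Proposition~\ref{proppair}, Lemmas~\ref{lemM} and~\ref{lemm}, and (\ref{eqN}),
we get
\begin{equation}\label{eqchain}
\begin{split}
N(\beta,\alpha)&\leq\rk\Delta\leq M(\beta,\alpha)\leq
(\delta\circ\nu)(\beta\circ\eta)\\
&\leq\big(\delta\circ(\mu+\nu)\big)\big((\beta+\nu)\circ\eta\big)
=N(\beta,\alpha).
\end{split}
\end{equation}
So equality holds throughout. The description of the components is
Proposition~\ref{propN}.
\end{proof}

\section{Obstructions}\label{sec5}

We now prove Propositions~\ref{propsmooth} and~\ref{propkey}. The trace pairing
identifies $\Ext_Q(A,C)^*$ with the space of families
$\xi=\{\xi(a):C(ha)\to A(ta)\}$ such that
\begin{equation}\label{eqxi}
\sum_{ta=x}\xi(a)C(a)-\sum_{ha=x}A(a)\xi(a)=0\qquad(x\in Q_0).
\end{equation}
Call $\xi$ \emph{nondegenerate} if no proper subrepresentation of $A$ contains
the images of all the $\xi(a)$, and no nonzero subrepresentation of $C$ is
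killed by all the $\xi(a)$. This is an open condition on $(A,C,\xi)$, because
Grassmannians are complete. The equations (\ref{eqxi}) are a part of the
preprojective relations, and the dimension count below is a relative of
Lusztig's count for the nilpotent variety \cite{L}.

\begin{lemma}\label{lemxi}
Let $\Xi(\epsilon,\zeta)$ be the variety of triples $(A,C,\xi)$ with
$A\in R_\epsilon$, $C\in R_\zeta$ and $\xi\in\Ext_Q(A,C)^*$ nondegenerate.
Suppose that it is not empty.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item It has pure dimension
$\dim R_\epsilon+\dim R_\zeta-\langle\epsilon,\zeta\rangle$.
\item $\langle\epsilon,\omega\rangle+\langle\omega,\zeta\rangle\leq0$ for every
dimension vector $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to show that the left side of (\ref{eqxi}), as a function of
$(A,C,\xi)$, has surjective differential at each point of
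$\Xi(\epsilon,\zeta)$. Let $\phi=\{\phi(x):A(x)\to C(x)\}$ be orthogonal to its
image. Varying $\xi$ shows that $\phi$ is a morphism. Varying $A$ shows that
$\xi(a)\phi(ha)=0$ for all $a$. So the image of $\phi$ is a subrepresentation
killed by $\xi$, and $\phi=0$.

(b) Let $W\in R_\omega$. By nondegeneracy the maps
\begin{align*}
\Hom_Q(W,C)&\to\Ext_Q(A,W)^*,&\phi&\mapsto\{\xi(a)\phi(ha)\},\\
\Hom_Q(A,W)&\to\Ext_Q(W,C)^*,&\phi&\mapsto\{\phi(ta)\xi(a)\}
\end{align*}
are injective. Add the two resulting inequalities.
\end{proof}

An \emph{obstruction} of $V$ is a triple $(A,B,\ell)$, where $A\subseteq B$ are
subrepresentations of $V$ and $\ell$ is a line in $\Ext_Q(A,V/B)^*$ spanned by a
nondegenerate element. Note that then $A\neq0$ and $B\neq V$.

A nonzero $\xi\in\Ext_Q(S,V/S)^*$ is induced from a nondegenerate element of
$\Ext_Q(A,V/B)^*$ for a unique pair $A\subseteq S\subseteq B$. Namely, $A$ is
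generated by the images of the $\xi(a)$, and $B/S$ is the largest
subrepresentation killed by them. Conversely, $\Ext_Q(A,V/B)^*$ embeds in
$\Ext_Q(S,V/S)^*$ whenever $A\subseteq S\subseteq B$. So we have a bijection
\begin{equation}\label{eqbij}
\{\text{lines in }\Ext_Q(S,V/S)^*\}\longleftrightarrow
\{\text{obstructions with }A\subseteq S\subseteq B\}.
\end{equation}

For $\alpha=\epsilon+\omega+\zeta$, let $\Lambda(\epsilon,\omega,\zeta)$ be the
variety of points $(V,A,B)$ of $Z(\epsilon,\omega,\zeta)$ together with an
obstruction $(A,B,\ell)$. For $\omega=\omega_1+\omega_2$, define
$\Lambda(\epsilon,\omega_1,\omega_2,\zeta)$ in the same way from the points
$(V,A,S,B)$ of $Z(\epsilon,\omega_1,\omega_2,\zeta)$. Locally these varieties
are obtained from (\ref{eqlocal}) by replacing $R_\epsilon\times R_\zeta$ with
$\Xi(\epsilon,\zeta)/K^*$. So if they are nonempty, they have pure dimensions
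\begin{align}
\dim\Lambda(\epsilon,\omega,\zeta)&=\dim R_\alpha-1+
\langle\epsilon,\omega\rangle+\langle\omega,\zeta\rangle\leq\dim R_\alpha-1,
\label{eqdim1}\\
\dim\Lambda(\epsilon,\omega_1,\omega_2,\zeta)&=
\dim\Lambda(\epsilon,\omega,\zeta)+\langle\omega_1,\omega_2\rangle.
\label{eqdim2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{propsmooth}]
By (\ref{eqdim1}) a general $V$ has no obstruction. Apply (\ref{eqbij}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propkey}]
By Proposition~\ref{propsmooth}, $E=q(D)$ is a proper closed subset. Suppose
that it is a divisor. By (\ref{eqdim1}), each $V$ in some dense open subset
$E^\circ\subseteq E$ has only finitely many obstructions. So by (\ref{eqbij}),
\begin{equation}\label{eqone}
\dim\Ext_Q(S',V/S')\leq1\qquad\text{for all }V\in E^\circ\text{ and all }
S'\subseteq V.
\end{equation}
Here $S'$ may have any dimension vector.

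The obstructed points form a proper closed subset of $Z(\beta,\gamma)$, and $D$
is one of its components. This subset is the union of the images of the
varieties $\Lambda(\epsilon,\omega_1,\omega_2,\zeta)$ with
$\beta=\epsilon+\omega_1$ and $\gamma=\omega_2+\zeta$. So an irreducible
component $\Lambda'$ of one of them maps dominantly to $D$. Its fibers over
$q^{-1}(E^\circ)$ are finite, whence
$$\dim\Lambda'=\dim D=\dim R_\alpha-1+\langle\beta,\gamma\rangle.$$
The image of $\Lambda(\epsilon,\omega,\zeta)$ contains a dense subset of $E$, so
equality holds in (\ref{eqdim1}). With (\ref{eqdim2}) we obtain
\begin{equation}\label{eqtwo}
\langle\epsilon,\omega\rangle+\langle\omega,\zeta\rangle=0,\qquad
\langle\omega_1,\omega_2\rangle=\langle\beta,\gamma\rangle.
\end{equation}

Put $\theta=\langle\epsilon,\cdot\rangle$, and let $0\leq\omega'\leq\omega$.
Lemma~\ref{lemxi}(b) for $\omega'$ and $\omega-\omega'$, together with the first
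equation in (\ref{eqtwo}), gives
$\langle\omega',\zeta\rangle=-\theta(\omega')$. The second equation now reads
\begin{equation}\label{eqez}
\langle\epsilon,\zeta\rangle=\theta(\omega_1)-\theta(\omega_2).
\end{equation}

Take any $(V,A,S,B,\ell)\in\Lambda'$ with $V\in E^\circ$. Put $W=B/A$,
$W_1=S/A$ and $W_2=B/S$. Let $W'$ be a subrepresentation of $W$, with preimage
$S'\subseteq B$. Expanding and using (\ref{eqez}), we find
$$
\langle S',V/S'\rangle=\langle W',W/W'\rangle+2\big(\theta(W_1)-\theta(W')\big).
$$
On the other hand, (\ref{eqone}) gives
\begin{align*}
\langle W',W/W'\rangle&\leq\dim\Hom_Q(W',W/W')\\
&\leq\dim\Hom_Q(S',V/S')\leq\langle S',V/S'\rangle+1.
\end{align*}
So the even integer $2(\theta(W_1)-\theta(W'))$ is at least $-1$, and hence
nonnegative. Thus \emph{$W_1$ maximizes $\theta$ among the subrepresentations of
$W$.}

Choose subrepresentations $W^-\subseteq W_1\subseteq W^+$ of $W$, minimal and
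maximal respectively, with $\theta(W^\pm)=\theta(W_1)$. Let
$S^-\subseteq S\subseteq S^+$ be their preimages in $B$. The form $\theta$ is
positive on nonzero quotients of $W^-$ and nonpositive on subrepresentations of
$W_2$. So $\Hom_Q(W^-,W_2)=0$. Likewise $\theta$ is nonnegative on quotients of
$W_1$ and negative on nonzero subrepresentations of $W/W^+$. So
$\Hom_Q(W_1,W/W^+)=0$. Since $\theta(W^-)=\theta(\omega_1)$ and
$\theta(W/W^+)=\theta(\omega_2)$, equation (\ref{eqez}) yields
$$
\langle S^-,\gamma\rangle=\langle W^-,W_2\rangle\leq0,\qquad
\langle\beta,V/S^+\rangle=\langle W_1,W/W^+\rangle\leq0.
$$
Here $S^-$ and $V/S^+$ are nonzero, because $A\neq0$ and $B\neq V$.

By strictness, the representations in $R_\beta$ that have a nonzero
subrepresentation $S^-$ with $\langle S^-,\gamma\rangle\leq0$ form a proper
closed subset $D_\beta$. Those in $R_\gamma$ that have a nonzero quotient $T'$
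with $\langle\beta,T'\rangle\leq0$ form a proper closed subset $D_\gamma$. We
have shown that $(S,V/S)\in D_\beta\times D_\gamma$ on a dense subset of $D$. By
Proposition~\ref{propZ}(b), $D$ has codimension at least $2$, a contradiction.
\end{proof}

\section{A generalization to quivers with oriented cycles}\label{sec6}

If $Q$ has oriented cycles, then weight spaces can be infinite dimensional. The
rank of $\Delta$ takes the place of $M(\beta,\alpha)$.

\begin{theorem}\label{theocyc}
For every finite quiver and all $\alpha=\beta+\gamma$, we have
$N(\beta,\alpha)=\rk\Delta_{\beta,\gamma}$.
\end{theorem}
\begin{proof}
Without oriented cycles this is contained in (\ref{eqchain}). In general, let
$\widehat Q$ have vertices $x^-,x^+$ and an arrow $e_x:x^-\to x^+$ for each
$x\in Q_0$, and an arrow $\widehat a:(ta)^-\to(ha)^+$ for each $a\in Q_1$. It
has no oriented cycles. Put $\widehat\beta(x^\pm)=\beta(x)$. For $S\in R_\beta$
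put $\widehat S(e_x)=\id$ and $\widehat S(\widehat a)=S(a)$. Use the same
notation for $\gamma$ and $\alpha$.

Let $\GL(\beta)$ act at the vertices $x^+$ only. Then
$(g,S)\mapsto g\widehat S$ identifies $\GL(\beta)\times R_\beta$ with the open
subset of $\Rep(\widehat Q,\widehat\beta)$ where all $e_x$ are invertible. Since
$\Gr_{\widehat\beta}(\widehat V)=\Gr_\beta(V)$, we have
$N(\widehat\beta,\widehat\alpha)=N(\beta,\alpha)$.

The map $d^{\widehat S}_{\widehat T}$ sends $(\phi^-,\phi^+)$ to
$$
\big(\{\phi^-(x)-\phi^+(x)\},\ \{T(a)\phi^-(ta)-\phi^+(ha)S(a)\}\big).
$$
Row and column operations over $K[R_\beta\times R_\gamma]$ turn it into
$\id\oplus\,d^S_T$. Replacing $\widehat S,\widehat T$ by
$g\widehat S,h\widehat T$ multiplies it on both sides by invertible matrices. So
on the product of the two open sets, the maximal minors of
$d^{g\widehat S}_{h\widehat T}$ and of $d^S_T$ generate the same ideal. Greatest
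common divisors are preserved, up to units, by adjoining variables and by
localizing. The units here are scalars times characters. Hence, up to a scalar,
$$
\Delta_{\widehat\beta,\widehat\gamma}(g\widehat S,h\widehat T)=
\chi(g)\chi'(h)\,\Delta_{\beta,\gamma}(S,T)
$$
for some characters $\chi,\chi'$, and the two polynomials have the same rank.
\end{proof}

For the quiver with one loop, $\Delta$ is the resultant of the characteristic
polynomials of $S$ and $T$, and both sides equal $\binom{\alpha}{\beta}$.

\section{Applications}\label{sec7}

Let $Q$ again have no oriented cycles, and let $\beta\into\alpha$. For
$\langle\beta,\gamma\rangle=0$ the following basis was found in \cite{DSW}, and
for Schubert problems by Belkale \cite{B}.

\begin{corollary}\label{corbasis}
Let $V\in R_\alpha$ be general. Choose any points $S_1,\dots,S_N$, one on each
component of $\Gr_\beta(V)$, and put $T_i=V/S_i$. Then the $\Delta(S_i,\cdot)$
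form a basis of $\SI(Q,\gamma)_\sigma$, the $\Delta(\cdot,T_i)$ form a basis of
$\SI(Q,\beta)_\tau$, and
$$
\Delta(S,T)=\sum_{i=1}^N\frac{\Delta(S,T_i)\,\Delta(S_i,T)}{\Delta(S_i,T_i)}.
$$
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{proppair} and
Theorem~\ref{theo1}, and the second follows by duality. For the identity, expand
$\Delta(S,\cdot)$ in the first basis and evaluate at the $T_j$.
\end{proof}

\begin{corollary}\label{corall}
For \emph{every} $V\in R_\alpha$, the variety $\Gr_\beta(V)$ has at most
$M(\beta,\alpha)$ connected components. Equality holds if each connected
component contains a point $S$ with $\Ext_Q(S,V/S)=0$.
\end{corollary}
\begin{proof}
In the Stein factorization $Z(\beta,\gamma)\to Y\to R_\alpha$, the second map
has degree $N(\beta,\alpha)=M(\beta,\alpha)$. The points $y$ over $V$ correspond
to the connected components of $\Gr_\beta(V)$. Let $\cO$ and $\cO_y$ be the
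henselized local rings of $R_\alpha$ at $V$ and of $Y$ at $y$. As $Y$ is normal,
the $\cO_y$ are domains. They are finite extensions of $\cO$ whose degrees add
up to $M(\beta,\alpha)$. This gives the inequality.

The map $q$ is smooth at an unobstructed point, so it has a section over $\cO$
through that point. The section gives an $\cO$-algebra homomorphism
$\cO_y\to\cO$. Its kernel is a prime ideal lying over zero, hence is zero. So
$\cO_y$ has degree $1$.
\end{proof}

We return to Schubert varieties. Let $\lambda^1,\dots,\lambda^s$ be partitions
with at most $r$ parts, each at most $n-r$. Let $Q$ be the star with $s$ arms
$x_{k,1}\to\dots\to x_{k,n}$ that share their last vertex. Put
$$
\alpha(x_{k,j})=j,\qquad
\beta(x_{k,j})=\#\{i\mid 1\leq i\leq r,\ n-r+i-\lambda^k_i\leq j\}.
$$

\begin{corollary}
A nonempty intersection of general translates of the Schubert varieties
$Y_{\lambda^1},\dots,Y_{\lambda^s}\subseteq\Grass(r,n)$ has exactly
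$M(\beta,\alpha)$ irreducible components.
\end{corollary}
\begin{proof}
A general $V$ amounts to general flags $F^1,\dots,F^s$ in $K^n$. The
intersection consists of the $U$ with $\dim(U\cap F^k_j)\geq\beta(x_{k,j})$ for
all $k,j$. Sending $S$ to its space at the central vertex maps $\Gr_\beta(V)$
onto the intersection. This map is bijective over the open set where all the
inequalities are equalities. The preimage of this open set is the locus where
all maps of $V/S$ are injective. Since $\gamma$ is weakly increasing along the
arms, this locus is dense by Proposition~\ref{propZ}(b),(c). So the components
correspond bijectively, and Theorem~\ref{theo1} applies.
\end{proof}

\begin{example}
For the vectors (\ref{eqex}) we have $\langle\beta,\gamma\rangle=n-7$,
$$\delta=(2,2,1,1,1,1),\qquad\eta=(2,4,1,1,1,1).$$
The vectors $\mu$ and $\nu$ are supported at $y$, with values $1$ and $n-7$. So
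each component $\Gr_\mu(B/A)$ is a ${\mathbb P}^{n-7}$. Here $\delta\circ\nu=1$
and $\beta\circ\eta=2$. The spaces $A(y)$ and $B(y)$ are those found in the
introduction.
\end{example}

\begin{example}\label{exkron}
Let $Q$ be a generalized Kronecker quiver, with two vertices and any number of
arrows from the first to the second. Suppose that $\beta\into\alpha$ and
$\langle\beta,\gamma\rangle>0$. We show that \emph{$\Gr_\beta(V)$ is irreducible
for general $V$, and connected for all $V$.} By Corollary~\ref{corall} it
suffices to show that $(\delta\circ\nu)(\beta\circ\eta)\leq1$.

This is clear if $\delta=\eta=0$. Otherwise, as the Euler form is nondegenerate,
(\ref{eqorth}) shows that $\mu$ and $\nu$ are proportional. Since
$\langle\mu,\nu\rangle>0$, both $\langle\mu,\mu\rangle$ and
$\langle\nu,\nu\rangle$ are positive. For these quivers this implies that
$R_\mu$ and $R_\nu$ have dense orbits \cite{K}, so their weight spaces have
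dimension at most $1$. Thus $\delta\circ\nu\leq1$, which settles the case
$\eta=0$. If $\eta\neq0$, then $\delta$ is also proportional to $\mu$, and
$\langle\delta,\mu\rangle=0$ forces $\delta=0$. Then $\beta=\mu$, and
$N(\beta,\alpha)=\dim\SI(Q,\mu)_\tau\leq1$ by Corollary~\ref{corbasis}.

For two arrows and $\beta=\gamma=(1,2)$, the pair is strict and the general
quiver Grassmannian is ${\mathbb P}^1$. View $S$ and $T$ as $2\times2$ matrices.
Up to sign, the maximal minors of the $4\times5$ matrix $d^S_T$ are $(\det S)^2$
and the entries of $(\det S)\,T\operatorname{adj}(S)$. So $\Delta=\det S$. This
shows that the divisors of Proposition~\ref{propkey} do occur.
\end{example}

\end{document}
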